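\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gr}{\Gamma_{\operatorname{real}}}
\newcommand{\Toda}{\mathrm{Toda}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\begin{document}

\title{A short construction of Toda flow\\via a positive bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Kotani and Xu used tau functions to construct the Toda flow on bounded
Jacobi operators. A short proof of their theorem is given. It rests on one
contour integral, which is positive definite on each Segal-Wilson space along
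the flow and makes the Baker functions orthogonal.
\end{abstract}

\section{Introduction}

In Flaschka's variables the Toda lattice reads
\begin{equation}
\dot{a}_{n}=a_{n}(b_{n}-b_{n-1}),\qquad\dot{b}_{n}=2(a_{n+1}^{2}-a_{n}^{2}),
\qquad n\in\mathbb{Z}.\label{toda}
\end{equation}
To $q=\{a_{n},b_{n}\}_{n\in\mathbb{Z}}$ with $a_{n}>0$, $b_{n}\in\mathbb{R}$ one
attaches the Jacobi operator
\[
(H_{q}x)_{n}=a_{n+1}x_{n+1}+b_{n}x_{n}+a_{n}x_{n-1}.
\]
Then (\ref{toda}) is the case $P(\lambda)=\lambda$ of the Toda hierarchy
\begin{equation}
\partial_{t}H_{q}=[P(H_{q})_{a},H_{q}],\qquad P\text{ a real polynomial},
\label{hier}
\end{equation}
where $X_{a}$ is the skew symmetric matrix with $(X_{a})_{jk}=X_{jk}$ for $j<k$.

For bounded data the global solvability of (\ref{hier}) is classical, see
G. Teschl \cite{t}. C. Remling \cite{r} studied the hierarchy as a group action
with a cocycle, and D. C. Ong-C. Remling \cite{or} allowed $P$ to be entire.
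S. Zhang-S. Kotani-J. Xu \cite{zkx} obtained an action of a larger group and
expressed it by Fredholm determinants. Their framework comes from M. Sato
\cite{sa} and G. Segal-G. Wilson \cite{sw}, through Kotani's work \cite{k} on
the KdV equation. The main difficulty is to show that the determinants do not
vanish. In \cite{zkx} this is done by following Herglotz functions through
successive Darboux transformations, and then approximating a general group
element by rational ones. The extensions to unbounded data in \cite{kxz} and,
for KdV, in \cite{kkz} also pass through rational elements. The direct method
of S. Zhang \cite{z} concerns the single equation (\ref{toda}).

Our aim is to prove the theorem of \cite{zkx} for all group elements at once,
without Darboux transformations or approximation. We first recall its setting.
Fix $\lambda_{0}>2$ and put
\[
\phi(z)=z+z^{-1},\quad\Lambda=[-\lambda_{0},\lambda_{0}],\quad
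\Sigma=\phi^{-1}(\Lambda),\quad
Q_{\lambda_{0}}=\{q;\ \operatorname{sp}H_{q}\subset\Lambda\}.
\]
We write $\sph=\mathbb{C}\cup\{\infty\}$ and
\[
\widetilde{f}(z)=f(z^{-1}),\qquad Rf(z)=z^{-1}f(z^{-1}),\qquad
\overline{f}(z)=\overline{f(\overline{z})},
\]
and call $f$ real if $f=\overline{f}$. The group $\Gr$ consists of the real
functions $g=re^{h}$, where $r$ is rational without zeros or poles on $\Sigma$
and $h$ is holomorphic near $\Sigma$.

Let $D_{+}\supset\Sigma$ be a bounded annular domain, invariant under
$z\mapsto z^{-1}$ and $z\mapsto\overline{z}$, whose boundary $C$ consists of two
smooth Jordan curves. The outer curve $C_{1}$ runs anti-clockwise and the inner
curve $C_{2}$ clockwise. Every neighborhood of $\Sigma$ contains such a domain,
namely the preimage under $\phi$ of a thin ellipse around $\Lambda$. Put
$D_{-}=\mathbb{C}\setminus\overline{D}_{+}$. Denote by $\cO$, $\cO_{+}$,
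$\cO_{-}$ the spaces of functions holomorphic near $C$, $\overline{D}_{+}$,
$\overline{D}_{-}$ respectively, where elements of $\cO_{-}$ are also required
to vanish at $\infty$. Cauchy's formula gives $\cO=\cO_{+}\oplus\cO_{-}$. The
Cauchy integrals
\[
\pp_{\pm}f(z)=\pm\frac{1}{2\pi i}\int_{C}\frac{f(\zeta)}{\zeta-z}\,d\zeta,
\qquad z\in D_{\pm},
\]
define bounded complementary projections of $L^{2}(C)$ (see \cite{v}) onto the
closures $\cH_{\pm}$ of $\cO_{\pm}$. In particular
$\pp_{\pm}\cO=\cO\cap\cH_{\pm}=\cO_{\pm}$.

A symbol is a pair $\ba=(\alpha_{1},\alpha_{2})$ of bounded functions on $C$. It
acts on $L^{2}(C)$ by $\ba u=\alpha_{1}u+\alpha_{2}Ru$, and its Toeplitz operator
on $\cH_{+}$ is $T(\ba)=\pp_{+}\ba$. If $T(\ba)$ is invertible and
$g,g^{-1}\in\cO_{+}$, the tau function is
\[
\tau_{\ba}(g)=\det\left(g^{-1}T(g\ba)T(\ba)^{-1}\right).
\]
We set $\Gr(C)=\{g\in\Gr;\ g,g^{-1}\in\cO_{+}\}$. Any finite subset of $\Gr$
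lies in some $\Gr(C)$. If all $\tau_{\ba}(z^{n})$ are positive, define
$q(\ba)=\{a_{n}(\ba),b_{n}(\ba)\}$ by
\begin{equation}
a_{n}(\ba)=\frac{\sqrt{\tau_{\ba}(z^{n})\tau_{\ba}(z^{n-2})}}
{\tau_{\ba}(z^{n-1})},\qquad
b_{n}(\ba)=\partial_{\varepsilon}\log
\frac{\tau_{\ba}(z^{n}e^{\varepsilon z})}{\tau_{\ba}(z^{n-1}e^{\varepsilon z})}
\bigg|_{\varepsilon=0}.\label{coef}
\end{equation}
Finally, $q\in Q_{\lambda_{0}}$ has Weyl functions $m_{\pm}$ (see Appendix),
from which one forms a function on $\mathbb{C}\setminus\Sigma$ and a symbol:
\begin{gather*}
m(z)=\begin{cases}
\phi(z)+a_{1}^{2}m_{+}(\phi(z)), & |z|>1,\\
b_{0}-a_{0}^{2}m_{-}(\phi(z)), & |z|<1,
\end{cases}\\
\bm=(\mu_{1},\mu_{2})=\left(\frac{zm-1}{z^{2}-1},\
\frac{z^{2}(z-m)}{z^{2}-1}\right).
\end{gather*}
The following is Theorem 1 of \cite{zkx}, together with the assertions that are
needed there to define the flow.

\begin{theorem}\label{main}
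(i) Let $q\in Q_{\lambda_{0}}$ and $g\in\Gr(C)$. Then $T(\bm)$ is invertible and
$\tau_{\bm}(g)>0$. The sequence $\Toda(g)q:=q(g\bm)$ is well defined, belongs to
$Q_{\lambda_{0}}$, and does not depend on $C$.\newline
(ii) $\Toda(1)$ is the identity, and
$\Toda(g_{1}g_{2})=\Toda(g_{1})\Toda(g_{2})$ for $g_{1},g_{2}\in\Gr$.\newline
(iii) For a real polynomial $p$ define the polynomial $P$ by
$P(\phi)=p+\widetilde{p}$. Then $q(t)=\Toda(e^{tp})q$ satisfies
\begin{equation}
\partial_{t}H_{q(t)}=\tfrac{1}{2}\left[P(H_{q(t)})_{a},H_{q(t)}\right].
\label{lax}
\end{equation}
\end{theorem}

Every real polynomial $P$ arises in this way, so the whole hierarchy is
obtained. For $p=z$ one gets the Toda lattice; in the time scale of
(\ref{toda}) the solution is $\Toda(e^{2tz})q$.

The proof uses the bilinear form
\begin{equation}
\langle u,v\rangle=\frac{1}{2\pi i}\int_{C_{1}}
\frac{u(z)v(z^{-1})}{w(z)}\,\phi^{\prime}(z)\,dz,\qquad w=m-\widetilde{m},
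\label{form}
\end{equation}
which can be evaluated in two ways. Contracting the contour to the spectrum
shows that it is positive definite on $g\bm\cO_{+}$. Expanding the contour to
$\infty$ shows that it vanishes on $\cO_{-}$. So these two spaces meet only in
$0$, which means $\tau_{\bm}(g)\neq0$. The same two evaluations give the bound on
the spectrum and the Lax equation. The group law then follows from a Wronskian.

Several ingredients are borrowed. Sections 2 and 3, and the Baker functions with
their recurrence in Section 5, are the formal part of the theory in
\cite{sw,zkx}; we include proofs. Proving injectivity by a contour integral
which is both zero and positive is the idea of the vanishing lemmas for
Riemann-Hilbert problems, see X. Zhou \cite{zh} and P. Deift \cite{d}. Related
positivity arguments for KdV were given by S. Grudsky-A. Rybkin \cite{gr}.
Orthogonality of Baker functions by residues is familiar from the finite-gap
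theory of Krichever and Novikov, see P. Grinevich-S. Novikov \cite{gn}. Joining
the two Weyl solutions into one function appears in M. Kudryavtsev \cite{ku}.
What we add is the use of (\ref{form}) for arbitrary $q$ and $g$, and the
deduction of the whole theorem from it. No result of \cite{zkx} is assumed.

\section{The space $W_{q}$}

Fix $q\in Q_{\lambda_{0}}$ and $C$, and write $H=H_{q}$. The image
$\Omega=\phi(D_{+})$ is a Jordan domain containing $\Lambda$, with positively
oriented boundary $\phi(C_{1})$. Let $\mathcal{A}$ be the algebra of functions
holomorphic near $\overline{\Omega}$. The functions $u\in\cO_{+}$ with
$u=\widetilde{u}$ are exactly the $A(\phi)$ with $A\in\mathcal{A}$.

For $z\notin\Sigma\cup\{0\}$ let $\psi_{n}(z)$ be the solution of
$H\psi=\phi(z)\psi$, $\psi_{0}=1$, which is square summable at $+\infty$ if
$|z|>1$ and at $-\infty$ if $|z|<1$. Its standard properties are collected in
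Lemma \ref{weyl} in the Appendix. Set
\[
W_{q}=\bm\cO_{+}\subset\cO.
\]

\begin{lemma}\label{space}
(i) $\bm$ is invertible on $L^{2}(C)$, $T(\bm)$ is invertible on $\cH_{+}$, and
$T(\bm)^{-1}\cO_{+}\subset\cO_{+}$.\newline
(ii) $W_{q}$ consists of the functions $A(\phi)+B(\phi)\psi_{1}$ with
$A,B\in\mathcal{A}$, and this representation is unique.
\end{lemma}

\begin{proof}
(i) Since $m$ is regular at $0$ and $m=z+O(z^{-1})$ at $\infty$, both $\mu_{j}$
are holomorphic on $\sph\setminus\Sigma$. From $R^{2}=I$ and
$R\mu_{j}=\widetilde{\mu}_{j}R$, the product of $\mu_{1}+\mu_{2}R$ and
$\widetilde{\mu}_{1}-\mu_{2}R$ in either order is
\[
\mu_{1}\widetilde{\mu}_{1}-\mu_{2}\widetilde{\mu}_{2}=\frac{w}{z-z^{-1}},
\]
which has no zeros on $\sph\setminus\Sigma$ by Lemma \ref{weyl}(iii). Thus
$\bm^{-1}$ exists and is again a symbol holomorphic on $\sph\setminus\Sigma$.
Such symbols preserve $\cO$ and $\cO_{-}$, hence also $\cH_{-}$. Therefore
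$\pp_{+}\bm^{\pm1}\pp_{+}=\pp_{+}\bm^{\pm1}$, and $T(\bm^{-1})$ is the inverse of
$T(\bm)$. It preserves $\cO_{+}$.

(ii) Each $u\in\cO_{+}$ is uniquely of the form $A(\phi)+B(\phi)z^{-1}$, with
$B(\phi)=(u-\widetilde{u})/(z^{-1}-z)$. The injective operator $\bm$ commutes
with $A(\phi)$ and $B(\phi)$, and
\[
\bm1=\mu_{1}+\mu_{2}z^{-1}=1,\qquad
\bm z^{-1}=\mu_{1}z^{-1}+\mu_{2}=\phi-m=a_{1}\psi_{1}
\]
by Lemma \ref{weyl}(ii).
\end{proof}

In particular $W_{q}$ is stable under conjugation and under multiplication by
$A(\phi)$, $A\in\mathcal{A}$.

\section{Tau function}

We use the following properties of $\det(I+X)$ for trace class $X$ (see
\cite{si}). It is multiplicative, invariant under similarity and continuous in
the trace norm $\Vert X\Vert_{1}$. It equals
$1+\operatorname{tr}X+O(\Vert X\Vert_{1}^{2})$ for small $X$. It is non-zero
exactly when $I+X$ is injective, or equivalently invertible.

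For $g\in\cO_{+}$ define $K_{g}:\cH_{-}\rightarrow\cH_{+}$ by
$K_{g}v=\pp_{+}(gv)$. Since $g\cH_{+}\subset\cH_{+}$,
\begin{equation}
T(g\ba)=gT(\ba)+K_{g}\pp_{-}\ba.\label{split}
\end{equation}
Push $C$ slightly into $D_{-}$, to a contour $C^{\prime}$ up to which $g$ is
holomorphic. Then
\[
K_{g}v(z)=\frac{1}{2\pi i}\int_{C^{\prime}}\frac{g(\zeta)v(\zeta)}{\zeta-z}\,d\zeta
\]
for $v\in\cO_{-}$, and by density for $v\in\cH_{-}$. This is the integral of a
continuous family of rank one operators. Hence $K_{g}$ is of trace class, and
\begin{equation}
K_{g}\cH_{-}\subset\cO_{+},\qquad
\Vert K_{g}\Vert_{1}\leq c(C,C^{\prime})\max_{C^{\prime}}|g|.\label{smooth}
\end{equation}
So the tau function is well defined, and
\begin{equation}
\tau_{\ba}(g)=\det(I+g^{-1}K_{g}S),\qquad S=\pp_{-}\ba T(\ba)^{-1}.\label{tau}
\end{equation}

\begin{lemma}\label{taulem}
Let $T(\ba)$ be invertible and $g^{\pm1},g_{1}^{\pm1},h\in\cO_{+}$.\newline
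(i) If $T(g\ba)$ is injective, then it is invertible, $\tau_{\ba}(g)\neq0$, and
$\tau_{\ba}(gg_{1})=\tau_{\ba}(g)\tau_{g\ba}(g_{1})$.\newline
(ii) $\tau_{\ba}(e^{th})$ is continuous in $t$.\newline
(iii) Expand $F=\ba T(\ba)^{-1}1=1+S1$ at $\infty$ as
$1+\beta z^{-1}+O(z^{-2})$. Then
\[
\tau_{\ba}(z^{-1})=F(0),\qquad
\partial_{\varepsilon}\tau_{\ba}(e^{\varepsilon z})|_{\varepsilon=0}=\beta.
\]
\end{lemma}

\begin{proof}
The first two claims of (i) follow from (\ref{tau}). For the third, factor the
operator defining $\tau_{\ba}(gg_{1})$ as
\[
g^{-1}\left[g_{1}^{-1}T(g_{1}g\ba)T(g\ba)^{-1}\right]g\cdot
\left[g^{-1}T(g\ba)T(\ba)^{-1}\right].
\]
Part (ii) follows from (\ref{smooth}) and (\ref{tau}), as $K_{g}$ is linear in
$g$. For (iii) note that
\[
zK_{1/z}v=v(0),\qquad K_{z}v=\lim_{\zeta\rightarrow\infty}\zeta v(\zeta)
\qquad(v\in\cH_{-}).
\]
Thus $zK_{1/z}S$ and $K_{z}S$ take values in the constants, and their traces are
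$F(0)-1$ and $\beta$. The first formula follows at once. The second follows
because $K_{1}=0$ and (\ref{smooth}) give
$e^{-\varepsilon z}K_{e^{\varepsilon z}}=\varepsilon K_{z}+O(\varepsilon^{2})$ in
trace norm.
\end{proof}

\section{The bilinear form and non-vanishing of tau functions}

The form (\ref{form}) is bounded on $L^{2}(C)$, and by its definition
\begin{equation}
\langle fu,v\rangle=\langle u,\widetilde{f}v\rangle\qquad\text{for }f\in\cO.
\label{adj}
\end{equation}
We first evaluate it at infinity.

\begin{lemma}\label{res}
Suppose $z^{j}u$ is holomorphic on and outside $C_{1}$, including $\infty$, and
$z^{k}v$ is holomorphic on and inside $C_{2}$. Then
\[
\langle u,v\rangle=\begin{cases}
0 & \text{if }j>k,\\
(z^{j}u)(\infty)\,(z^{k}v)(0) & \text{if }j=k.
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}(iii) the integrand is holomorphic outside $C_{1}$, and near
$\infty$ it equals
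$z^{k-j-1}\left((z^{j}u)(\infty)\,(z^{k}v)(0)+O(z^{-1})\right)$.
\end{proof}

The evaluation on the spectrum is the main step.

\begin{lemma}\label{pos}
Let $g\in\Gr(C)$. The form is symmetric on $gW_{q}$, and each non-zero
$f\in gW_{q}$ satisfies
\[
\langle f,\overline{f}\rangle>0,\qquad
|\langle\phi f,\overline{f}\rangle|\leq\lambda_{0}\langle f,\overline{f}\rangle.
\]
\end{lemma}

\begin{proof}
For $u=A(\phi)+B(\phi)\psi_{1}\in W_{q}$ put
\[
Uu=A(H)\delta_{0}+B(H)\delta_{1}\in\ell^{2}(\mathbb{Z}).
\]
Let $j,k\in\{0,1\}$, $z\in C_{1}$ and $\lambda=\phi(z)$. By Lemma
\ref{weyl}(iii), $\psi_{j}(z)\psi_{k}(z^{-1})/w(z)$ equals
$(\lambda-H)^{-1}(j,k)$, apart from an additive constant $1/a_{1}$ when
$(j,k)=(0,1)$. By Cauchy's theorem the constant does not contribute, so for
$A,B\in\mathcal{A}$
\[
\langle A(\phi)\psi_{j},B(\phi)\psi_{k}\rangle
=\frac{1}{2\pi i}\int_{\partial\Omega}A(\lambda)B(\lambda)
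(\lambda-H)^{-1}(j,k)\,d\lambda=\bigl(A(H)B(H)\bigr)(j,k).
\]
Functions of $H$ are symmetric matrices, hence
\begin{equation}
\langle u,v\rangle=\sum_{n\in\mathbb{Z}}(Uu)_{n}(Uv)_{n}\qquad
\text{for }u,v\in W_{q}.\label{pars}
\end{equation}

We claim that $U$ is injective. If $A(H)\delta_{0}+B(H)\delta_{1}=0$, then
\[
X(\lambda):=(\lambda-H)^{-1}\bigl(A(\lambda)\delta_{0}+B(\lambda)\delta_{1}\bigr)
=\frac{A(\lambda)-A(H)}{\lambda-H}\delta_{0}
+\frac{B(\lambda)-B(H)}{\lambda-H}\delta_{1}
\]
extends holomorphically from $\Omega\setminus\Lambda$ to $\Omega$. For
$\lambda=\phi(z)\in\Omega\setminus\Lambda$ with $|z|>1$, Lemma
\ref{weyl}(ii), (iii) give the components
\[
X_{0}=\frac{A-a_{1}m_{+}B}{w(z)},\qquad X_{-1}=-a_{0}m_{-}X_{0}.
\]
By Lemma \ref{weyl}(iv) the second identity forces $X_{0}=0$. Then
$A=a_{1}m_{+}B$, and Lemma \ref{weyl}(iv) again gives $B=0$, hence $A=0$.

Now write $g\widetilde{g}=G(\phi)$ with $G\in\mathcal{A}$. On the interval
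$\Lambda$ the function $G$ is real and has no zeros, and $G(2)=g(1)^{2}>0$. So
$G(H)$ is a real symmetric, positive definite matrix which commutes with $H$. By
(\ref{adj}) and (\ref{pars}),
\[
\langle gu,gv\rangle=\langle G(\phi)u,v\rangle=\sum_{n}(G(H)Uu)_{n}(Uv)_{n}.
\]
This is symmetric in $u,v$. For $f=gu\neq0$ put $x=G(H)^{1/2}Uu\neq0$. Since
$U\overline{u}$ is the complex conjugate of $Uu$, we get
$\langle f,\overline{f}\rangle=\Vert x\Vert^{2}$ and
$\langle\phi f,\overline{f}\rangle=(Hx,x)_{\ell^{2}}$. Both inequalities follow.
\end{proof}

\begin{proposition}\label{inv}
Let $g\in\Gr(C)$. Then $gW_{q}\cap\cO_{-}=\{0\}$, the operator $T(g\bm)$ is
invertible, $T(g\bm)^{-1}\cO_{+}\subset\cO_{+}$, and
$\tau_{\bm}(g)\in\mathbb{R}\setminus\{0\}$.
\end{proposition}

\begin{proof}
If $f\in gW_{q}\cap\cO_{-}$, then $\langle f,\overline{f}\rangle=0$ by Lemma
\ref{res} with $j=k=0$, so $f=0$ by Lemma \ref{pos}.

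Suppose $u\in\cH_{+}$ and $T(g\bm)u\in\cO_{+}$. Then $T(\bm)u\in\cO_{+}$ by
(\ref{split}) and (\ref{smooth}), so $u\in\cO_{+}$ by Lemma \ref{space}. In
particular $T(g\bm)u=0$ implies $g\bm u\in gW_{q}\cap\cO_{-}$, whence $u=0$. Now
Lemma \ref{taulem}(i) applies. The determinant is real because conjugation
commutes with $\pp_{+}$, $\bm$ and $g$.
\end{proof}

\section{Derivation of Jacobi operators and Toda hierarchy}

Let $g\in\Gr(C)$. Proposition \ref{inv}, applied to $z^{n}g$, shows that for
each $n\in\mathbb{Z}$ there is exactly one function $f_{n}$ with
\begin{equation}
f_{n}\in gW_{q},\qquad F_{n}:=z^{n}f_{n}\in1+\cO_{-},\label{baker}
\end{equation}
namely $f_{n}=g\bm T(z^{n}g\bm)^{-1}1$. We call these the Baker functions of
$gW_{q}$. By uniqueness they are real. Define real numbers $d_{n},\beta_{n}$ by
\[
d_{n}=F_{n}(0),\qquad F_{n}(z)=1+\beta_{n}z^{-1}+O(z^{-2})\quad(z\rightarrow\infty).
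\]
Lemma \ref{res} computes $\langle f_{j},f_{k}\rangle$ for $j\geq k$. Symmetry
and positivity (Lemma \ref{pos}) then give
\begin{equation}
\langle f_{j},f_{k}\rangle=d_{j}\delta_{jk},\qquad d_{j}>0\qquad
(j,k\in\mathbb{Z}).\label{orth}
\end{equation}
So the functions $e_{n}=f_{n}/\sqrt{d_{n}}$ are orthonormal.

\begin{proposition}\label{jac}
We have $\tau_{\bm}(g)>0$. The sequence
$q^{\ast}=\{a_{n}^{\ast},b_{n}^{\ast}\}=q(g\bm)$ is given by
\begin{equation}
a_{n}^{\ast}=\sqrt{d_{n-1}/d_{n}},\qquad b_{n}^{\ast}=\beta_{n}-\beta_{n-1}.
\label{ab}
\end{equation}
It belongs to $Q_{\lambda_{0}}$, and
\begin{equation}
\phi e_{n}=a_{n+1}^{\ast}e_{n+1}+b_{n}^{\ast}e_{n}+a_{n}^{\ast}e_{n-1}.
\label{rec}
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{taulem}(iii) for the symbol $z^{n}g\bm$, combined with Lemma
\ref{taulem}(i), gives
\begin{equation}
d_{n}=\frac{\tau_{\bm}(z^{n-1}g)}{\tau_{\bm}(z^{n}g)},\qquad
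\beta_{n}=\frac{\partial_{\varepsilon}
\tau_{\bm}(z^{n}ge^{\varepsilon z})|_{\varepsilon=0}}{\tau_{\bm}(z^{n}g)}.
\label{dtau}
\end{equation}
As $D_{+}$ is an annulus, $g=\pm z^{k}e^{h}$ with $k$ the winding number of $g$
and $h\in\cO_{+}$. Choose the sign and the branch so that $h(1)\in\mathbb{R}$;
then $h$ is real. The function $t\mapsto\tau_{\bm}(e^{th})$ on $[0,1]$ is real,
continuous and non-zero, and it starts at $1$. Hence
$\tau_{\bm}(\pm e^{h})=\tau_{\bm}(e^{h})>0$. By (\ref{orth}) and (\ref{dtau})
the sign of $\tau_{\bm}(z^{n}g)$ does not depend on $n$, so all these numbers are
positive. Since $\tau_{g\bm}(g_{1})=\tau_{\bm}(gg_{1})/\tau_{\bm}(g)$, the
definition (\ref{coef}) applies to $g\bm$, and (\ref{dtau}) turns it into
(\ref{ab}).

Next consider the following element of $z^{n}gW_{q}$:
\[
z^{n}\Bigl(\phi f_{n}-\frac{d_{n}}{d_{n+1}}f_{n+1}-b_{n}^{\ast}f_{n}-f_{n-1}\Bigr)
=z(F_{n}-F_{n-1})-b_{n}^{\ast}F_{n}
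+\frac{1}{z}\Bigl(F_{n}-\frac{d_{n}}{d_{n+1}}F_{n+1}\Bigr).
\]
The right side is regular at $0$ and vanishes at $\infty$. It lies in $\cO_{-}$,
so it is zero by Proposition \ref{inv}. This is (\ref{rec}).

Finally, for a finitely supported sequence $x$ put $f=\sum x_{n}e_{n}$. Then
$\langle f,\overline{f}\rangle=\Vert x\Vert^{2}$ and
$\langle\phi f,\overline{f}\rangle=(H_{q^{\ast}}x,x)_{\ell^{2}}$. Lemma \ref{pos}
gives $\Vert H_{q^{\ast}}\Vert\leq\lambda_{0}$.
\end{proof}

The form does not depend on $g$. The Lax equation can therefore be found by
differentiating the orthonormality relations.

\begin{proposition}\label{laxprop}
Let $p$ be a real polynomial and $P(\phi)=p+\widetilde{p}$. Then
$q(t)=q(e^{tp}\bm)$ satisfies (\ref{lax}).
\end{proposition}

\begin{proof}
Write $J=H_{q(t)}$ and $V=e^{tp}W_{q}$, and let $e_{n}=e_{n}(t)$ be the
orthonormal functions of $V$. The invertible operator $T_{n}=T(z^{n}e^{tp}\bm)$
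is smooth in $t$. So $u_{n}=T_{n}^{-1}1$, $f_{n}=e^{tp}\bm u_{n}$,
$d_{n}=\langle f_{n},f_{n}\rangle$ and $e_{n}$ are smooth in $t$, the functions
being regarded as elements of $L^{2}(C)$. By Proposition \ref{inv},
$\dot{u}_{n}=-T_{n}^{-1}\pp_{+}(pF_{n})\in\cO_{+}$. Therefore
\begin{equation}
\dot{e}_{n}-pe_{n}\in V,\qquad
z^{n}\dot{e}_{n}\in(\mathbb{C}+\cH_{-})\cap\cO=\mathbb{C}+\cO_{-}.\label{dot}
\end{equation}
Introduce
\[
\nabla=\partial_{t}-\tfrac{1}{2}(p-\widetilde{p})
=\partial_{t}-p+\tfrac{1}{2}P(\phi)
=\partial_{t}+\widetilde{p}-\tfrac{1}{2}P(\phi),\qquad
Y_{jk}=\langle\nabla e_{j},e_{k}\rangle.
\]
The first expression for $\nabla$ and (\ref{adj}) give
$\partial_{t}\langle u,v\rangle=\langle\nabla u,v\rangle+\langle u,\nabla v\rangle$.
The second and (\ref{dot}) show that $\nabla e_{n}$ lies in $V$, where the form
is symmetric. Differentiating $\langle e_{j},e_{k}\rangle=\delta_{jk}$, we find
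that $Y$ is skew symmetric.

For $j>k$, Lemma \ref{res} and (\ref{dot}) give
$\langle\dot{e}_{j}+\widetilde{p}e_{j},e_{k}\rangle=0$. So the third expression
and (\ref{rec}) yield
\[
Y_{jk}=-\tfrac{1}{2}\langle P(\phi)e_{j},e_{k}\rangle=-\tfrac{1}{2}P(J)_{jk}
\qquad(j>k).
\]
Thus $Y=\frac{1}{2}P(J)_{a}$. Differentiating
$J_{jk}=\langle\phi e_{j},e_{k}\rangle$, we obtain
\[
\dot{J}_{jk}=\langle\nabla e_{j},\phi e_{k}\rangle
+\langle\phi e_{j},\nabla e_{k}\rangle
=\sum_{l}(Y_{jl}J_{lk}+J_{jl}Y_{kl})=[Y,J]_{jk}.
\]
This is (\ref{lax}) entry by entry. It also holds in operator norm, since the
equation and $\Vert J\Vert\leq\lambda_{0}$ bound the second derivatives of the
entries uniformly.
\end{proof}

\section{Proof of Theorem}

Propositions \ref{jac} and \ref{laxprop} leave only the independence of $C$ and
part (ii). In each case we exhibit functions satisfying (\ref{baker}) and use
their uniqueness.\medskip

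\noindent\textit{Independence of $C$.} A Baker function
$f_{n}=g\,(A(\phi)+B(\phi)\psi_{1})$ continues holomorphically to
$D_{+}\setminus\Sigma$. Together with (\ref{baker}) this shows that $F_{n}$ is
holomorphic on $\sph\setminus\Sigma$. The same $f_{n}$ then satisfies
(\ref{baker}) for every smaller domain $D_{+}$, with the same $d_{n}$ and
$\beta_{n}$. Any two of our domains contain a third, so (\ref{ab}) does not
depend on $C$.\medskip

\noindent\textit{The identity.} The space $W_{q}$ contains $\psi_{0}$ and
$\psi_{1}$, hence every $\psi_{n}$ by the equation $H\psi=\phi\psi$. By Lemma
\ref{weyl}(i) its Baker functions are $f_{n}=\psi_{n}/c_{n}$, where
$c_{n}=a_{n}c_{n-1}$. They satisfy
\[
\phi f_{n}=a_{n+1}^{2}f_{n+1}+b_{n}f_{n}+f_{n-1}.
\]
By (\ref{rec}) the same holds with $a_{n+1}(\bm)$, $b_{n}(\bm)$ in place of
$a_{n+1}$, $b_{n}$. The $f_{n}$ are linearly independent by (\ref{orth}), so
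$q(\bm)=q$.\medskip

\noindent\textit{The group law.} Choose $C$ with $g_{1},g_{2}\in\Gr(C)$. Let
$f_{n}$, $e_{n}$ be the functions attached to $g_{2}W_{q}$, and let
$\psi_{n}^{\ast}$ be the Weyl solution of
$q^{\ast}=\Toda(g_{2})q\in Q_{\lambda_{0}}$. Both $e_{n}$ and $\psi_{n}^{\ast}$
solve (\ref{rec}), so their Wronskian
\[
\omega=a_{n+1}^{\ast}\left(e_{n}\psi_{n+1}^{\ast}-e_{n+1}\psi_{n}^{\ast}\right)
\]
does not depend on $n$. Since $z^{n}e_{n}$ and $z^{n}\psi_{n}^{\ast}$ are
holomorphic on $\sph\setminus\Sigma$, so is $z^{2n+1}\omega$, for every
$n\in\mathbb{Z}$. Thus $\omega$ vanishes to infinite order at $\infty$ and at
$0$, and it is zero on both components of $\sph\setminus\Sigma$. For $n=0$ this
says $e_{0}\psi_{1}^{\ast}=e_{1}$. By Lemma \ref{space}(ii) it follows that
\[
f_{0}W_{q^{\ast}}=\{A(\phi)e_{0}+B(\phi)e_{1};\ A,B\in\mathcal{A}\}
\subset g_{2}W_{q}.
\]
Let $f_{n}^{\ast}$ be the Baker functions of $g_{1}W_{q^{\ast}}$. Then
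$f_{0}f_{n}^{\ast}\in g_{1}g_{2}W_{q}$, and $z^{n}f_{0}f_{n}^{\ast}\in1+\cO_{-}$
because $f_{0}\in1+\cO_{-}$. Hence the $f_{0}f_{n}^{\ast}$ are the Baker
functions of $g_{1}g_{2}W_{q}$. The factor $f_{0}$ multiplies all $d_{n}$ by one
constant and adds one constant to all $\beta_{n}$, which leaves (\ref{ab})
unchanged. Therefore $\Toda(g_{1}g_{2})q=\Toda(g_{1})q^{\ast}$, and Theorem
\ref{main} is proved.\ \rule{0.5em}{0.5em}

\section{Appendix: Weyl solutions of Jacobi operators}

We record the textbook facts used above (see \cite[Chapters 1 and 2]{t}). Let
$q\in Q_{\lambda_{0}}$, and let $H_{n}^{+}$, $H_{n}^{-}$ be the compressions of
$H=H_{q}$ to the half lines $[n,\infty)$, $(-\infty,n]$. Their spectra lie in
$\Lambda$, so
\[
r_{n}^{\pm}(\lambda):=(\lambda-H_{n}^{\pm})^{-1}(n,n)
=\int_{\Lambda}\frac{\sigma_{n}^{\pm}(dx)}{\lambda-x}
\]
with probability measures $\sigma_{n}^{\pm}$. These functions are real,
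holomorphic and zero-free off $\Lambda$, and they are asymptotic to
$\lambda^{-1}$ at $\infty$. The Weyl functions are $m_{\pm}=-r_{\pm1}^{\pm}$.

For $\lambda\notin\Lambda$ the equation $H\psi=\lambda\psi$ has non-zero
solutions $\psi^{\pm}$ which are square summable at $\pm\infty$, each unique up
to a factor. Restricting the equation to half lines gives
\begin{equation}
\psi_{n}^{+}=a_{n}r_{n}^{+}\psi_{n-1}^{+},\qquad
\psi_{n-1}^{-}=a_{n}r_{n-1}^{-}\psi_{n}^{-}.\label{ratio}
\end{equation}
So they vanish nowhere, and we normalize $\psi_{0}^{\pm}=1$. Their Wronskian
$a_{1}(\psi_{1}^{-}-\psi_{1}^{+})$ is non-zero, since $\lambda$ is not an
eigenvalue, and the Green function is
\begin{equation}
(\lambda-H)^{-1}(j,k)=(\lambda-H)^{-1}(k,j)
=\frac{\psi_{j}^{+}\psi_{k}^{-}}{a_{1}(\psi_{1}^{-}-\psi_{1}^{+})},\qquad j\geq k.
\label{green}
\end{equation}
The function $\psi_{n}(z)$ of Section 2 is $\psi_{n}^{+}(\phi(z))$ for $|z|>1$
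and $\psi_{n}^{-}(\phi(z))$ for $|z|<1$.

\begin{lemma}\label{weyl}
(i) $z^{n}\psi_{n}$ is real and holomorphic on $\sph\setminus\Sigma$. Its value
$c_{n}$ at $\infty$ satisfies $c_{0}=1$ and $c_{n}=a_{n}c_{n-1}$.\newline
(ii) $\psi_{1}^{+}=-a_{1}m_{+}$, $\psi_{-1}^{-}=-a_{0}m_{-}$ and
$m=\phi-a_{1}\psi_{1}$.\newline
(iii) $w=a_{1}(\widetilde{\psi}_{1}-\psi_{1})$. The function $w/(z-z^{-1})$ is
holomorphic and zero-free on $\sph\setminus\Sigma$, with value $1$ at $\infty$.
For $z\notin\Sigma$, $|z|>1$ and $j\geq k$,
\[
(\phi(z)-H)^{-1}(j,k)=\psi_{j}(z)\psi_{k}(z^{-1})/w(z).
\]
(iv) Let $B$ be holomorphic on $\Omega$. If $m_{+}B$ or $m_{-}B$ extends
holomorphically from $\Omega\setminus\Lambda$ to $\Omega$, then $B=0$.
\end{lemma}

\begin{proof}
(i) By (\ref{ratio}), $z\psi_{n}/\psi_{n-1}$ equals $a_{n}zr_{n}^{+}(\phi)$ for
$|z|>1$ and $z/(a_{n}r_{n-1}^{-}(\phi))$ for $|z|<1$. It is therefore real,
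holomorphic and zero-free on $\sph\setminus\Sigma$, with value $a_{n}$ at
$\infty$.

(ii) Use (\ref{ratio}) and, for $|z|<1$, the equation
$a_{1}\psi_{1}+b_{0}+a_{0}\psi_{-1}=\phi$.

(iii) By (ii), $w$ is the Wronskian in (\ref{green}) when $|z|>1$, and
$w=z+O(1)$ at $\infty$. The quotient $w/(z-z^{-1})$ is invariant under
$z\mapsto z^{-1}$, which covers $|z|<1$.

(iv) If $B\neq0$, then $m_{+}$ or $m_{-}$ is meromorphic near $\Lambda$. By
Stieltjes inversion the corresponding measure $\sigma_{\pm1}^{\pm}$ has finite
support. This is impossible, because it is the spectral measure of the cyclic
vector $\delta_{\pm1}$ for an operator on an infinite dimensional space.
\end{proof}

\end{document}
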